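# Exact Decay of Empty Intervals in the Contact Process

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The empty intervals of the one-dimensional contact process are studied without truncating their rate equations. We prove that, throughout the active phase, the steady-state probability of an empty interval of length $n$ is asymptotic to a constant times $n^{-3/2}e^{-\kappa n}$. The cluster approximation of Ben-Naim and Krapivsky predicts this form, but it neglects correlations and has a steady state in only part of the active phase. We show that the true correlation between adjacent intervals is a factor that is nonincreasing in their lengths and has a positive limit. Thus the factorization behind the approximation holds up to a bounded factor at all lengths, and its square-root singularity belongs to the process itself.

---

The contact process (CP) is a basic lattice model of a transition into an absorbing state [1,2]. Particles desorb at rate $\lambda$ and adsorb next to existing particles. In one dimension an active steady state exists for $\lambda<\lambda_c$, and series expansions give $\lambda_c\cong0.3032$ [3]. No closed form for this state is known. Ben-Naim and Krapivsky [4] introduced a cluster approximation (CA), which treats adjacent empty intervals as independent and is solvable for $\lambda\le1/4$. Its solution is the renewal measure that Holley and Liggett [5] used to prove $\lambda_c\ge1/4$, a bound later improved by Liggett [6].

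Much less is known about the intervals of the actual process. Their density decays exponentially [7] and is log-convex [8]. Van den Berg, Häggström and Kahn [9] proved Konno's conjecture that adjacent intervals are negatively correlated. To our knowledge, neither the correction to the exponential decay nor a converse to this inequality has been established. Here we obtain both for every $\lambda<\lambda_c$. We first show that the correlation factor is monotone. A generating function argument then reduces the problem to one two-sided estimate, which we prove by cutting and joining space-time contours.

Several of the tools are borrowed. The monotonicity proof adapts a Markov chain from [9], also used by Andjel and Gray [10]. Confining contours to cones comes from the Ornstein-Zernike theory of unoriented percolation [11,12], and the same exponent $3/2$ describes an equilibrium interface repelled by a wall [13]. Those theories decompose a finite cluster into independent pieces. Our contours form infinite directed clusters, and we use the rate equation in place of such a decomposition.

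In the CP, each particle fills each vacant neighboring site at rate $1/2$. We fix $0<\lambda<\lambda_c$ and consider the upper invariant state, whose density is $\rho>0$. Let $E_n$ be the probability that $n$ given consecutive sites are empty. Let $E_{l,m}$ be the probability that a given site is occupied, while the $l$ sites to its left and the $m$ sites to its right are empty. Then $R_n=E_n-E_{n+1}=E_{0,n}$ and $R_0=\rho$. An empty interval is lost by adsorption at either end, and it is formed when the only particle inside it desorbs. Balancing the two rates gives the exact equation

$$R_n=\lambda\sum_{l+m=n-1}K_{l,m}R_lR_m,\qquad K_{l,m}=\frac{E_{l,m}}{R_lR_m},\qquad n\ge1.\tag{1}$$

The CA replaces $K_{l,m}$ by $1/\rho$, which leads to [4]

$$R_n=\rho\,\lambda^n\frac{(2n)!}{n!\,(n+1)!}\simeq\frac{\rho}{\sqrt\pi}\,n^{-3/2}(4\lambda)^n.\tag{2}$$

Our result is the following. *For every $0<\lambda<\lambda_c$ there are constants $A,\kappa\in(0,\infty)$ such that, as $n\to\infty$,*

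$$R_n\simeq A\,n^{-3/2}e^{-\kappa n},\qquad E_n\simeq\frac{R_n}{1-e^{-\kappa}}.\tag{3}$$

*Moreover, $K_{l,m}$ is nonincreasing in each index, and its limit $K_\infty$ as $l,m\to\infty$ is positive, so that*

$$K_\infty R_lR_m\le E_{l,m}\le R_lR_m/\rho\qquad\text{for all }l,m\ge0.\tag{4}$$

The upper bound in Eq. (4) is the inequality of [9]. The symbol $\simeq$ means that the ratio tends to one, and $\asymp$ means that it is bounded above and below by positive constants. The constants $c,C>0$ depend only on $\lambda$ and may change from line to line.

We use the graphical representation [2]. The time line of each site carries crosses at rate $\lambda$, and arrows to each neighbor at rate $1/2$. A *path* moves forward in time, may follow arrows, and avoids crosses. A set of sites *survives* if an infinite path starts from it at time zero, and otherwise it *dies*. By duality, the surviving sites are distributed as the occupied sites of the steady state. We need four published facts.

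(i) $E_n\le Ce^{-cn}$. The leftmost particle $\ell_t$ of the process started from $[1,\infty)$ has velocity $-v<0$, and $P(\ell_t>-vt/2)\le Ce^{-ct}$ [2,7].

(ii) $E_n^2\le E_{n-1}E_{n+1}$ [8].

(iii) Consider independent percolation on a finite directed graph, conditioned on $S\not\to T$ for two disjoint vertex sets. Let the *out-cluster* consist of the edges on open paths from $S$, and the *in-cluster* of the edges on open paths into $T$. Any two functions that are increasing in the out-cluster and decreasing in the in-cluster are positively correlated [9, Theorem 3].

(iv) If $0<v_1<v_2<v$ and $M$ is large, the process started from $[0,M]$ and confined to the wedge $v_1t\le y\le M+v_2t$ survives with positive probability [14].

By (i) and (ii), $E_{n+1}/E_n$ increases to a limit $e^{-\kappa}<1$. This defines $\kappa$, and we put $z_c=e^\kappa$. It follows that $E_nz_c^n$ is nonincreasing and that $R_n/E_n\to1-e^{-\kappa}$.

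We begin with the monotonicity of $K_{l,m}$. Let $F_m$ be the event that site $0$ survives and $I_m=[1,m]$ dies. Since $K$ is symmetric and

$$R_lK_{l,m}=P\big([-l,-1]\text{ dies}\mid F_m\big),\tag{5}$$

it suffices to show that this conditional probability is nonincreasing in $m$.

We do so for a discretized process. Keep finitely many sites and a finite time span, divided into short rounds. A round consists of consecutive slots, one for each possible mark, with the crosses first. Each slot holds its mark independently, with probability equal to the rate times the duration of a round. This is percolation on a finite directed graph, in which a cross closes a vertical edge and an arrow opens a diagonal edge. Survival means reaching the final time. The original probabilities are recovered by shrinking the rounds and then removing the cutoffs.

Two paths cannot exchange order without meeting, so their pointwise minimum and maximum are paths. Let $\gamma$ be any route in the graph from site $0$ to the final time. Denote by $\gamma^-$ and $\gamma^+$ the leftmost and rightmost such paths in a configuration $\omega$, after the edges of $\gamma$ have been opened. Both are increasing in $\gamma$. Indeed, if $\eta\le\gamma$, then $\min(\eta,\gamma^-)$ uses only edges of $\eta$ and edges open in $\omega$, so $\eta^-\le\gamma^-$. Similarly $\eta^+\le\gamma^+$. Let $T_\gamma$ consist of the vertices on or to the left of $\gamma$, together with those at the final time.

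Now condition on $F_m$. Given that the rightmost path is $\gamma$, the edges to its left are unbiased. The leftmost path is therefore distributed as $\gamma^-$, with $\omega$ unconditioned. Given that the leftmost path is $\gamma$, the edges to its right are biased only by the event $I_m\not\to T_\gamma$. The rightmost path is therefore distributed as $\gamma^+$, with $\omega$ conditioned on this event.

Performing these two updates in turn defines a finite Markov chain that preserves the law of the rightmost path. The chain converges to that law, because it can reach the straight path $\gamma\equiv0$ from any state in one step. For this it suffices that the first update has no marks, and that the second has only first-round crosses on $I_m$.

The first update is monotone and does not depend on $m$. For the second, let $\eta\le\gamma$ and $m'\ge m$, and let $f$ be an increasing function of a path. Then

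$$\begin{aligned}\langle f(\eta^+)\mid I_{m'}\not\to T_\eta\rangle&\le\langle f(\eta^+)\mid I_m\not\to T_\eta\rangle\\&\le\langle f(\eta^+)\mid I_m\not\to T_\gamma\rangle\le\langle f(\gamma^+)\mid I_m\not\to T_\gamma\rangle.\end{aligned}\tag{6}$$

The first two inequalities follow from (iii) with $S=I_m$ and $T=T_\eta$. Indeed, $f(\eta^+)$ is increasing in the in-cluster, the event $I_{m'}\not\to T_\eta$ is decreasing in the in-cluster, and the event $I_m\not\to T_\gamma$ is decreasing in the out-cluster.

Iterating, we find that the rightmost path given $F_{m+1}$ lies stochastically to the left of the rightmost path given $F_m$. Given this path, $[-l,-1]$ dies if it reaches neither the path nor the final time through the unbiased edges on the left. This becomes less likely as the path moves left. Hence the probability in Eq. (5) is nonincreasing in $m$. In particular, $K_{l,m}\le K_{0,0}=1/\rho$.

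We next solve Eq. (1) asymptotically, using the estimate

$$\chi(z)\equiv\sum_{n\ge1}nE_nz^n\asymp(z_c-z)^{-1/2},\qquad z\uparrow z_c,\tag{7}$$

which is proved below. Put $a_n=R_nz_c^n$ and $\mu=\lambda z_c$. Since $R_n\asymp E_n$, integration of Eq. (7) shows that $\sum a_n<\infty$ and

$$r(u)\equiv\sum_na_n(1-u^n)\asymp(1-u)^{1/2},\qquad u\uparrow1.\tag{8}$$

Define

$$H_m=\sum_lK_{l,m}a_l,\qquad Q(u)=\sum_{l,m}K_{l,m}\,a_l(1-u^l)\,a_m(1-u^m).$$

By monotonicity, $H_m$ decreases to a limit $H_\infty$. The probability weights $a_m(1-u^m)/r(u)$ tend to zero for each fixed $m$ as $u\uparrow1$, by Eq. (8). Consequently

$$Q=(K_\infty+o(1))\,r^2,\qquad\sum_m(H_m-H_\infty)\,a_m(1-u^m)=o(r).\tag{9}$$

Multiply Eq. (1) by $z_c^n(1-u^{n-1})$ and sum over $n\ge1$. The identity $1-u^{l+m}=(1-u^l)+(1-u^m)-(1-u^l)(1-u^m)$ gives

$$\mu Q=(2\mu H_\infty-1)\,r+(1-u)\sum_{n\ge1}a_nu^{n-1}+2\mu\sum_m(H_m-H_\infty)\,a_m(1-u^m).\tag{10}$$

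This is the exact counterpart of the quadratic equation of the CA. Dividing by $r$ and letting $u\uparrow1$, we obtain

$$2\mu H_\infty=1.\tag{11}$$

The remaining terms on the right of Eq. (10) are nonnegative. Dividing now by $1-u$, monotone convergence yields

$$\frac{\mu Q}{1-u}\to B\equiv\sum_{n\ge1}a_n+2\mu\sum_mm\,(H_m-H_\infty)\,a_m\in(0,\infty].\tag{12}$$

By Eq. (8), $r^2/(1-u)$ is bounded. Equations (9) and (12) therefore force $B<\infty$ and $K_\infty>0$, which proves Eq. (4). They also give the square-root singularity

$$r(u)\simeq b\,\sqrt{1-u},\qquad b^2=\frac{B}{\mu K_\infty}.\tag{13}$$

The coefficients of $r(u)/(1-u)$ are the decreasing tails $\sum_{j>n}a_j$. By Karamata's Tauberian theorem [15], these tails are asymptotic to $b/\sqrt{\pi n}$. Since $a_n$ is asymptotic to the monotone sequence $(1-e^{-\kappa})E_nz_c^n$, the monotone density theorem gives Eq. (3), with

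$$A=\frac12\sqrt{\frac{B}{\pi\mu K_\infty}}.\tag{14}$$

As a check, the CA has $K\equiv1/\rho$, $\mu=1/4$ and $B=\rho$, and Eq. (14) returns the amplitude in Eq. (2).

It remains to prove Eq. (7). Let bond $x$ join the sites $x$ and $x+1$, and refer to time as height. A *barrier* is a finite sequence of moves of four kinds:

- upward along bond $x$, meeting no arrow $x+1\to x$;
- downward along bond $x$, meeting no arrow $x\to x+1$;
- from bond $x$ to bond $x-1$, at any height;
- from bond $x-1$ to bond $x$, through a cross on site $x$.

A barrier cannot pass from the left of a path to its right. To do so it would need a cross on the path, or a forbidden move through an arrow of the path. Conversely, if $[1,n]$ dies, the outer contour of its finite space-time cluster gives a barrier (see [16] for this standard construction). Thus $E_n$ is the probability of a barrier from $(0,0)$ to $(n,0)$ at nonnegative heights.

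Let $p_J(x;s,t)$ be the probability of a barrier from $(0,s)$ to $(x,t)$ whose heights lie in the interval $J$. From now on $s$, $t$ and the finite endpoints of $J$ are integers. Define the weights

$$g_J(s,t)=\sum_{x\in\mathbb Z}z^xp_J(x;s,t),\qquad z_0\le z<z_c,\qquad z_0=z_c^{1/4}.$$

They are invariant under translation and reflection of heights. They are also symmetric in $s$ and $t$, as one sees by reflecting space and reversing the barrier. We abbreviate

$$G(h)=g_{\mathbb R}(0,h),\qquad W(h)=g_{[0,\infty)}(0,h),\qquad U(h)=g_{[0,h]}(0,h),$$

$$X=\sum_{h\in\mathbb Z}G(h),\qquad Y=\sum_{h\ge0}W(h).$$

We will show that $X\asymp(z_c-z)^{-1}$, $X\asymp Y^2$ and $\chi\asymp Y$.

Two standard inequalities apply. Barrier events are increasing in the crosses and decreasing in the arrows. By the Harris inequality, *joining* barriers therefore gives at least the product of their probabilities. After loops are erased, different pieces of a barrier occur disjointly. By the van den Berg-Kesten inequality, applied through time discretization [17], *cutting* a barrier gives at most the product. A cut somewhere on a segment $\{x\}\times[k,k+1]$ can be moved to $(x,k)$ at the cost of a factor $e^2$. This follows by joining, since the segment is free of arrows with probability $e^{-1}$.

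We first record two rough bounds, valid for all $x$ and $h$ with some $c_0>0$:

$$p_{\mathbb R}(x;0,h)\le z_c^{-x},\qquad G(h)\big|_{z=z_0}\le Ce^{-c_0|h|}.\tag{15}$$

For the first bound, let $x\ge1$ and $p=p_{[-N,N]}(x;0,h)$. Join $2q$ such barriers, alternately mirrored, starting from height $N$. Two vertical moves connect the ends to height zero, so $E_{2qx}\ge e^{-N}p^{2q}$. Now let $q\to\infty$ and then $N\to\infty$.

For the second bound, let $h\ge1$. A barrier across the strip $[0,h]$ from $(0,0)$ to $(x,h)$ implies $\ell_h>x$. For $x\ge-vh/2$, we bound its probability by the geometric mean of the estimate in (i) and the first bound. For $x<-vh/2$, we bound it by one. Summation gives $U(h)\le Ce^{-c_0h}$ at $z=z_0$. Cut an unrestricted barrier at its first visit to height $h$ and at its last earlier visit to height $0$. This gives $G(h)\le G(0)^2U(h)$, and $G(0)$ is finite by the first bound. Interpolating between the two bounds in Eq. (15) also shows that $X<\infty$ for $z<z_c$.

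Cutting yields four further inequalities. With $\alpha_n=\sum_hp_{\mathbb R}(n;0,h)$, they read

$$\alpha_{n+m}\le e^2\alpha_n\alpha_m,\qquad\chi\le e^2\sum_{k\ge0}W(k)^2,\qquad X\le e^2Y^2,\qquad W(s+t)\le W(s)W(t).\tag{16}$$

For the first, with $n,m\ge0$, cut at bond $n$. For the second, cut a barrier of span $n$ at each of the bonds $1,\dots,n$ in turn. For the third, cut at the lowest point. For the fourth, cut a barrier descending from $s+t$ to $0$ when it first reaches height $t$. Since $\alpha_n\ge E_n$, submultiplicativity gives $e^2\alpha_n\ge z_c^{-n}$. Therefore

$$X\ge c\,(z_c-z)^{-1},\qquad Y\ge c\,(z_c-z)^{-1/2}.\tag{17}$$

To reverse these inequalities, we first show that changing height costs little near $z_c$. Put $\epsilon=c_0/4$. We claim that there are integers $x_0\ge0$ and $h_0\ge1$ with

$$z_c^{x_0}\,p_{[0,h_0]}(x_0;0,h_0)>e^{-\epsilon h_0}.\tag{18}$$

Suppose not. Using Eq. (15) for $x<0$, we then have $U(h)\le C(z)e^{-\epsilon h}$ for each $z<z_c$, with a constant that may depend on $z$. Let $x_h$ be the largest bond reachable at height $h$ from $(0,0)$ within $[0,h]$. Leftward moves are free, so $(1-1/z)U(h)=\langle z^{x_h}\rangle$. Successive strips are independent, so this average is supermultiplicative in $h$. It is therefore at most $e^{-\epsilon h}$, and $U(h)\le Ce^{-\epsilon h}$ uniformly in $z$.

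Following the bridge decomposition of Hammersley and Welsh [18], set $Z(t)=\sum_{s=0}^tg_{[0,t]}(0,s)$. Cut at the first visit to height $t$, and extend the second piece vertically so that it starts at height $t+1$. This gives

$$Z(t+1)\le Z(t)+2U(t)Z(t+1).$$

A vertical extension also gives $Z(t)\le(t+1)e^{t/2}U(t)$. Since $U$ is uniformly summable, $Y=\lim_tZ(t)$ stays bounded as $z\uparrow z_c$. This contradicts Eq. (17), and Eq. (18) follows.

By continuity, Eq. (18) remains true with $z_c$ replaced by any $z\in[z_1,z_c)$, for some $z_1\in(z_0,z_c)$. We restrict $z$ to this range. Join copies of the barrier in Eq. (18), or of its reflection in height, followed by a vertical move shorter than $h_0$. For $J=\mathbb R$ or $J=[k,\infty)$, and $s,s',t\in J$, we obtain

$$g_J(s',t)\le Ce^{\epsilon|s-s'|}\,g_J(s,t).\tag{19}$$

This allows us to confine barriers to a cone. Choose $D\ge1$ with $(z_c/z_0)^{1/D}\le e^\epsilon$. A barrier from $(0,s)$ that leaves the region $|h-s|\le D(x+L)$ meets a segment $\{x\}\times[k,k+1]$ with $x<(|k-s|+1)/D-L$. We cut it there. By Eqs. (15) and (19), the total weight of such barriers is at most

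$$C\,(z_0/z_1)^L\sum_ke^{-(c_0-2\epsilon)|k-s|}\;g_J(s,t).$$

For a sufficiently large fixed integer $L$, this is at most $g_J(s,t)/2$.

Translate the remaining barriers by $L$ bonds, and join them to a barrier from $(0,s)$ to $(L,s)$ within $[0,L]\times[s,s+1]$. The latter has a fixed positive probability. Writing $\hat g_J$ for the weight of barriers that stay in the cone $x\ge0$, $|h-s|\le D(x+1)$, we conclude that

$$\hat g_J(s,t)\ge c\,g_J(s,t).\tag{20}$$

By symmetry, the same bound holds for barriers that end at the apex of a cone opening to the left.

We now join two such barriers so that the junction can be identified. Fix endpoints $(0,s)$ and $(n,t)$, and intervals $J_1,J_2$ of the kind allowed in Eq. (19). A *gate* at $(j,k)$ is the simultaneous occurrence of three events.

(a) There is a barrier from $(0,s)$ to $(j-1,k)$ with heights in $J_1$, inside the cone $x\le j-1$, $|h-k|\le D(j-x)$. There is also a barrier from $(j,k)$ to $(n,t)$ with heights in $J_2$, inside the cone $x\ge j$, $|h-k|\le D(x-j+1)$.

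(b) In the window of heights $[k-1,k]$, site $j$ has a cross, and the bonds $j-1$ and $j$ have no arrows.

(c) There is a path from height $-\infty$ to $(j,k-1)$, and another from $(j,k)$ to height $+\infty$. All their points $(y,h)$ satisfy $y=j$ or $|h-k|>D(|y-j|+2)$.

Event (c) involves none of the marks in (a) and (b), and it has a fixed positive probability. Indeed, the upper path may wait on site $j$ for a time exceeding $D(M+2)+1$, and fill $[j,j+M]$ during the last unit of that time. It may then continue in the wedge of (iv), with $v_2<1/D$. The lower path is treated by time reversal. The Harris inequality and Eq. (20) now give

$$\sum_{j,n}z^n\,P(\text{gate at }(j,k))\ge c\,g_{J_1}(s,k)\,g_{J_2}(k,t).\tag{21}$$

A gate has two properties. First, (a) and (b) assemble into a barrier from $(0,s)$ to $(n,t)$ that steps rightward through site $j$ exactly once, inside the window. Second, *every* barrier between these endpoints must step rightward through site $j$ inside the window. This is because the paths in (c), together with the window, separate the two endpoints. We use these properties in three ways.

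First, take $J_1=J_2=J$, with the window contained in $J$. Necessarily $1\le j\le n$. Two gates cannot share the same $j$, since the barrier assembled from one would have to use the window of the other. Hence there are at most $n$ gates. Summing Eq. (21) over $k$ for $J=[0,\infty)$ and $s=t=0$, and over $k$ and $t$ for $J=\mathbb R$ and $s=0$, we find

$$\chi\ge c\sum_{k\ge1}W(k)^2,\qquad z\,\frac{dX_+}{dz}\ge cX^2,\qquad X_+=\sum_{n\ge1}\alpha_nz^n.\tag{22}$$

Since $X\ge X_+$, integration from $z$ to $z_c$ gives $X_+\le C/(z_c-z)$. The difference $X-X_+$ is bounded by Eq. (15), so $X\le C/(z_c-z)$ as well.

Second, take $s=0$ and $J_1=J_2=[k,\infty)$, and let $k\le\min(0,t)$ vary. The barrier assembled from a gate at $(j,k)$ makes only one rightward step below height $k$. A gate at $(j',k')$ with $k'\le k$ must therefore coincide with it. Thus there is at most one gate, and summing Eq. (21) over $k$ and $t$ gives $X\ge cY^2$. Together with Eq. (17), this shows that

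$$Y\asymp(z_c-z)^{-1/2}.\tag{23}$$

Third, fix $s\ge k\ge1$, and take $t=0$, $J_1=[k,\infty)$ and $J_2=[0,\infty)$. Suppose there were gates at $(j,k)$ and $(j',k)$ with $j<j'$. The barrier assembled from the second would have to step rightward through site $j$ below height $k$. But all its rightward steps through sites to the left of $j'$ are made at heights in $J_1$. So there is again at most one gate, and

$$W(s)\ge c\,W(s-k)\,W(k).$$

Iteration gives $c^{q-1}W(k)^q\le W(qk)\le Y<\infty$ for all $q$. Hence $W(k)\le1/c$ for $k\ge1$, and Eq. (19) bounds $W(0)$. Thus $W\le C_1$ for a constant $C_1$ independent of $z$.

We can now complete the proof. The second inequality in Eq. (16) gives $\chi\le CY$. Conversely, if $W(t)\le1/2$ for some $t\ge1$, the fourth inequality in Eq. (16) gives $Y\le2C_1t$. Therefore $W(t)>1/2$ whenever $1\le t<Y/(2C_1)$. Since $Y\to\infty$, Eq. (22) yields $\chi\ge cY$ near $z_c$. Thus $\chi\asymp Y$, and Eq. (23) is equivalent to Eq. (7). This establishes Eqs. (3) and (4).

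Table 1 compares the exact result with the CA and with site mean-field theory (SMF), in which the sites are independent. Inserting the upper bound of Eq. (4) into Eq. (1) shows by induction that the CA expression for $R_n/\rho$ is an upper bound on the true ratio. Hence $\kappa\ge\ln(1/4\lambda)$. The pure power law that the CA predicts at $\lambda=1/4$ does not occur, since $\kappa>0$ up to $\lambda_c$. The exponent $3/2$, however, is exact, and it persists for $1/4<\lambda<\lambda_c$, where the CA has no steady state.

| | Prefactor of $R_n$ | Singularity of $\sum R_nz^n$ | Range |
|---|---|---|---|
| CP | $n^{-3/2}$ | square root | $0<\lambda<\lambda_c$ |
| CA | $n^{-3/2}$ | square root | $0<\lambda\le1/4$ |
| SMF | constant | pole | $0<\lambda<1$ |

*Table 1. Empty interval densities for the contact process (proved here), the cluster approximation, and site mean-field theory.*

The result also limits other descriptions of the steady state. A Markov chain of finite order, or any matrix product state of finite dimension, gives a rational generating function for $E_n$. By Eq. (13), no such state is exact at any $0<\lambda<\lambda_c$.

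In summary, we have determined the asymptotic density of long empty intervals in the whole active phase of the contact process. Adjacent intervals are correlated only through a monotone factor that is bounded above and below. This leaves the form of the cluster approximation solution intact, while its decay rate and amplitude are replaced by the values satisfying Eqs. (11) and (14).

Our constants are not controlled as $\lambda\to\lambda_c$, and we obtain no new bound on $\lambda_c$ or on the critical exponents. A version of Eq. (3) that is uniform near the transition, and its extension to the time-dependent interval densities, are natural next problems.
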